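\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CF}{\mathcal F}

\title[K-stability of general special Gushel--Mukai manifolds]{A short proof of the K-stability of general special Gushel--Mukai manifolds}
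\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 32Q20}
\keywords{K-stability, Gushel--Mukai manifolds, quintic Del Pezzo manifolds}

\begin{document}

\begin{abstract}
A special Gushel--Mukai manifold is a double cover of a quintic Del Pezzo manifold whose branch locus is a smooth quadric section. Liu and Wang proved that a general one of dimension $4$, $5$ or $6$ is K-stable. We give a short proof of their theorem. It needs neither the $\delta$-invariants nor the birational geometry of the quintic Del Pezzo fourfold and fivefold, and it does not use the K-stability of all Gushel--Mukai threefolds. The main new step is a count of monomials showing that the fivefold becomes K-semistable once two Schubert divisors are added with coefficient $\frac18$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{Ber16,CDS15,Tia15}. For the general member of each family of Fano threefolds, this condition was decided in \cite{ACC+}. In higher dimensions, it was recently verified for general complete intersections \cite{CDD26}, but few other families of Picard rank $1$ are understood.

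This paper concerns \emph{Gushel--Mukai} (GM) \emph{manifolds}, the Fano $n$-folds of Picard rank $1$, index $n-2$ and degree $10$. They exist for $3\le n\le 6$. Let $M_n$ be the quintic Del Pezzo $n$-fold, that is, a smooth $n$-dimensional linear section of $\Gr(2,5)$. By the classification of Gushel and Mukai (see \cite{Muk89,DK18}), a GM $n$-fold is either a quadric section of $M_{n+1}$ or a double cover of $M_n$ branched along a quadric section $Q$. It is called \emph{ordinary} in the first case and \emph{special} in the second. Our purpose is to give a simpler proof of the following results of Liu and Wang.

\begin{thm}[{\cite[Theorem 1.1]{LW26}}]\label{thm:main}
For each $n\in\{4,5,6\}$, a general special GM $n$-fold is K-stable.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{LW26}}]\label{cor:main}
For each $n\in\{4,5,6\}$, a general GM $n$-fold is K-stable.
\end{cor}

The corresponding statement for all smooth members is \cite[Problem 11]{XZ26}, which we do not address.

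The only earlier proof that we know is the original one. It establishes the K-stability of $(M_n,\frac12Q)$ by induction on $n$, interpolating between a large and a small coefficient of $Q$. The obstacle is that $M_4$ and $M_5$ are K-unstable \cite{Fuj17}, so the small coefficient cannot be zero. (The similar induction in \cite{CDD26} has a K-polystable base at each step.) Liu and Wang use the K-stability of all GM threefolds \cite{AZ23}, lower bounds for $\delta(M_4)$ and $\delta(M_5)$ obtained by computing these invariants, and the K-polystability of $(M_5,\frac18Q_0)$ for a certain quadric $Q_0$ of rank $4$. The last input is the delicate one. Degeneration to a cone reaches the coefficient $\frac12$ on $M_5$, which gives only semistability of the double cover. To get below $\frac12$, they refine linear series along a tower of blowups and integrate the resulting volume functions chamber by chamber \cite[Sections 4.2, 4.3 and 5.2]{LW26}.

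We replace these three inputs by two statements with short proofs. The first has no hypothesis on $\delta(M_n)$, and it also starts the induction.

\begin{thm}\label{thm:criterion}
Let $3\le n\le 6$, and let $Q\subseteq M_n$ be a smooth quadric section, assumed to be K-stable if $n\ge4$. If $(M_n,cQ)$ is K-semistable for some rational $0\le c<\frac12$, then $(M_n,\frac12Q)$ is K-stable.
\end{thm}

The second supplies the small coefficient in dimension $5$. We write $p_{ij}$ for the Pl\"ucker coordinates.

\begin{thm}\label{thm:five}
On $M_5=\Gr(2,5)\cap\{p_{12}=p_{45}\}$, let $\Sigma=\{p_{13}p_{23}=0\}$. Then $(M_5,\frac18\Sigma)$ is a K-semistable log Fano pair.
\end{thm}

The reason for choosing $\Sigma$ is that it is preserved by a copy of $\SL_2$ whose highest weight vectors form the coordinate ring of a single quadric. This gives an explicit basis compatible with any invariant valuation, and a symmetry of that basis bounds the $S$-invariant. No blowup is constructed, and the only integration is the mean of the density $t^2(1-t)$ on $[0,1]$.

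Several ideas are borrowed. The induction through ordinary GM manifolds, the use of reducible quadric sections, the pair in Proposition~\ref{prop:four} and the value $\frac18$ all come from \cite{LW26}. Theorem~\ref{thm:criterion} is a variant of \cite[Theorem 5.2]{LW26} combined with interpolation \cite[Proposition 2.13]{ADL24}; the gain comes from interpolating one valuation at a time. Its case $n=3$ is essentially due to Dervan \cite{Der16}. Lemma~\ref{lem:adjunction} is a special case of the method of Abban and Zhuang \cite{AZ22}. Highest weight vectors are a standard tool for the K-stability of spherical varieties and varieties of complexity one; see \cite{Del20,LL24} and, for a treatment by compatible bases, \cite{Zhe26}. We do not reprove the results of \cite{LW26} on $\delta$-invariants, walls and solitons, which are of independent interest.

Section~\ref{sec:prelim} states the results that we quote and proves an adjunction inequality. Sections~\ref{sec:four} and~\ref{sec:five} produce K-semistable pairs on $M_4$ and $M_5$. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:criterion} and the induction.

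\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\IC$.

\subsection{Quintic Del Pezzo manifolds and their double covers}

For $3\le n\le6$, the smooth $n$-dimensional linear sections $M_n\subseteq\IP^{n+3}$ of $\Gr(2,5)\subseteq\IP^9$ are all isomorphic \cite{Fuj81}. If $H$ is the hyperplane class, then $\Pic(M_n)=\IZ H$ and $-K_{M_n}\sim(n-1)H$. Kodaira vanishing gives $H^1(M_n,jH)=0$ for all $j\in\IZ$.

The special GM $n$-folds are the double covers of $M_n$ branched along smooth divisors $Q\in|2H|$, and ``general'' means that $Q$ lies in a nonempty Zariski open subset of $|2H|$. We have $-K_Q\sim(n-3)H|_Q$. Thus $Q$ is a K3 surface if $n=3$, and it is an ordinary GM manifold if $n\ge4$.

\subsection{K-stability}

By a \emph{valuation} on a smooth projective variety $Y$, we always mean $v=\ord_E$ for a prime divisor $E$ over $Y$. Its log discrepancy is denoted by $A_Y(v)$ or $A(v)$.

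Fix a very ample divisor $H$ on $Y$, and put $R_m=H^0(Y,mH)$ and $N_m=\dim R_m$. A basis $\{s_i\}$ of $R_m$ defines the \emph{$m$-basis type divisor} $B=\frac1{mN_m}\sum_i\{s_i=0\}$. The basis is \emph{compatible} with $v$ if each space $\CF_v^jR_m=\{s\mid v(s)\ge j\}$ is spanned by a subset of it. In that case, $v(B)$ equals
\[
S_m(v)=\frac1{mN_m}\sum_{j\ge1}\dim\CF_v^jR_m .
\]
Let $\delta_m(Y;H)>0$ be the infimum of the log canonical thresholds of the $m$-basis type divisors. By \cite{BJ20}, the limits $S(v)=\lim S_m(v)$ and $\delta(Y;H)=\lim\delta_m(Y;H)$ exist and are positive. Note that $S$ always refers to $H$, and not to the anticanonical class.

We use the following general theorems.

\begin{thm}\label{thm:general}
Let $(Y,\Delta)$ be a log Fano pair with $Y$ smooth and $-K_Y-\Delta\sim_\IQ rH$. Set $\beta(v)=A(v)-v(\Delta)-rS(v)$.
\begin{enumerate}
\item The pair is K-semistable (resp.\ K-stable) if and only if $\beta(v)\ge0$ (resp.\ $\beta(v)>0$) for all $v$. When $\Delta=0$, this is equivalent to $\delta(Y;H)\ge r$ (resp.\ $\delta(Y;H)>r$). See \cite{Fuj19,Li17,BJ20,BX19,LXZ22}.
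\item If an algebraic group $G$ acts on the pair and $\beta(v)\ge0$ for all $G$-invariant $v$, then the pair is K-semistable \cite[Corollary 4.14]{Zhu21}.
\item If $\pi\colon X\to Y$ is a finite Galois cover with $K_X=\pi^*(K_Y+\Delta)$ and $(Y,\Delta)$ is K-polystable, then $X$ is K-polystable \cite[Theorem 1.2]{LZ22}.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BL22,BLX22,LXZ22}]\label{thm:open}
In a $\IQ$-Gorenstein family of log Fano pairs over a normal base, the K-semistable locus and the K-stable locus are Zariski open.
\end{thm}

We also quote two facts about the varieties at hand. First, $M_3$ is K-semistable, by Tian's criterion and the equality $\alpha_{\PGL_2}(M_3)=\frac56$ of \cite{CS09}; see also \cite[Example 3.4.1]{ACC+}. Second, a GM manifold of dimension at least $3$ has finite automorphism group \cite[Proposition 3.21]{DK18}, so it is K-stable as soon as it is K-polystable.

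\subsection{An adjunction inequality}

We need the estimate of \cite{AZ22} only for a smooth ample divisor. We include the proof, since it matters that the term $v(D)$ is kept.

\begin{lem}\label{lem:adjunction}
Let $D\in|kH|$ be a smooth divisor on $M=M_n$, and let $v$ be a valuation on $M$ whose center meets $D$. Then
\[
\sigma:=\frac{n+1}{n}S(v)-\frac{v(D)}{kn}\ge0
\qquad\text{and}\qquad
A(v)\ge v(D)+\delta(D;H)\,\sigma .
\]
\end{lem}

\begin{proof}
Two filtrations of a finite-dimensional vector space have a common compatible basis. Choose a basis of $R_m$ compatible with $v$ and $\ord_D$, and write its basis type divisor as $a_mD+\Gamma_m$ with $D\not\subseteq\Supp\Gamma_m$. Then $a_m=S_m(\ord_D)$ tends to $\int_0^{1/k}(1-kt)^n\,dt=\frac1{k(n+1)}$. Therefore
\[
0\le v(\Gamma_m)=S_m(v)-a_mv(D)\longrightarrow\frac{n}{n+1}\,\sigma ,
\]
which proves the first claim.

Take the basis elements vanishing to order exactly $j$ along $D$, divide them by the $j$-th power of the equation of $D$, and restrict them to $D$. By the vanishing of $H^1$, the result is a basis of $H^0(D,(m-jk)H)$. Hence $\Gamma_m|_D=\sum_l c_{m,l}B_{m,l}$, where $l$ runs over the positive integers of the form $m-jk$ with $j\ge0$, the divisor $B_{m,l}$ is of $l$-basis type on $D$, and $c_{m,l}=l\,h^0(D,lH)/(mN_m)$. Every valuation $w$ on $D$ thus satisfies
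\[
w(\Gamma_m|_D)\le A_D(w)\sum_l\frac{c_{m,l}}{\delta_l(D;H)} .
\]
As $m\to\infty$, we have $\sum_lc_{m,l}=1-ka_m\to\frac n{n+1}$, while $c_{m,l}\to0$ for fixed $l$. So the sum on the right tends to $\frac{n}{n+1}\delta(D;H)^{-1}$.

Fix a rational number $0<\lambda<\frac{n+1}n\delta(D;H)$. For $m\gg0$, the pair $(D,\lambda\Gamma_m|_D)$ is then klt. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(M,D+\lambda\Gamma_m)$ is lc near $D$, and so $A(v)\ge v(D)+\lambda v(\Gamma_m)$. Now let $m\to\infty$ and then $\lambda\to\frac{n+1}n\delta(D;H)$.
\end{proof}

\section{The quintic Del Pezzo fourfold}\label{sec:four}

The following statement is proved in \cite[Section 7]{LW26} by degeneration to a cone. It is also immediate from Lemma~\ref{lem:adjunction}.

\begin{prop}\label{prop:four}
If $D\subseteq M_4$ is a smooth hyperplane section, then $(M_4,\frac12D)$ is K-semistable.
\end{prop}

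\begin{proof}
Since $D\cong M_3$ is K-semistable, we have $\delta(D;H)\ge2$. If the center of $v$ meets $D$, then Lemma~\ref{lem:adjunction} gives
\[
A(v)\ge v(D)+2\Big(\frac54S(v)-\frac14v(D)\Big)=\frac12v(D)+\frac52S(v),
\]
that is, $\beta(v)\ge0$. Otherwise $v(D)=0$ and the center is a point. A general hyperplane section through this point is smooth, and the same inequality for that section gives $A(v)\ge\frac52S(v)$.
\end{proof}

\section{The quintic Del Pezzo fivefold}\label{sec:five}

In this section, $M=M_5$. We prove Theorem~\ref{thm:five} by comparing both $A(v)$ and $S(v)$ with the values of $v$ on one pencil of quadrics.

\subsection{Coordinates and a group action}

Rename the Pl\"ucker coordinates as
\[
x_i=p_{i4},\quad y_i=p_{i5}\quad(i=1,2,3),\qquad (z_1,z_2,z_3)=(p_{23},p_{31},p_{12}).
\]
The hyperplane section $M=\{p_{45}=z_3\}$ is smooth because the skew form $p_{45}-p_{12}$ has rank $4$. We have $\Sigma=\{z_1z_2=0\}$, and the Pl\"ucker relations on $M$ read
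\begin{equation}\label{eq:plucker}
\sum_i x_iz_i=\sum_i y_iz_i=0,\qquad x_jy_k-x_ky_j=z_3z_i ,
\end{equation}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The group
\[
G=\{\diag(t_1,t_2,t_3,h)\mid t_i\in\IC^*,\ h\in\GL_2,\ \det h=t_1t_2\}\subseteq\GL_5
\]
preserves $M$ and $\Sigma$. Its subgroup $\SL_2$ fixes each $z_i$ and acts on each pair $(x_i,y_i)$ by the standard representation. Its diagonal torus $T=\{t_1t_2=t_4t_5\}$ has coordinates $t_1,\dots,t_4$.

\begin{lem}\label{lem:lc}
For $\lambda\in\IC$, let $\phi=y_3z_3+\lambda y_2z_2$ and $\Delta_\lambda=\{x_2z_2\phi=0\}$. Then $(M,\Delta_\lambda)$ is lc. In particular, $(M,\Sigma)$ is lc.
\end{lem}

\begin{proof}
The chart $z_1=1$ of $M$ is $\IA^5$ with coordinates $x_2,x_3,y_2,y_3,z_2$, and $z_3=x_2y_3-x_3y_2$ on it. So $\partial\phi/\partial x_3=-y_2y_3$, and
\[
\omega:=\frac{dx_2}{x_2}\wedge\frac{dz_2}{z_2}\wedge\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3}\wedge\frac{d\phi}{\phi}
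=-\frac{dx_2\wedge dz_2\wedge dy_2\wedge dy_3\wedge dx_3}{x_2z_2\phi}.
\]
The divisor $\Div(\omega)+\Delta_\lambda\sim K_M+4H\sim0$ is supported on $\{z_1=0\}$, which is a prime divisor since $\Pic(M)=\IZ H$. Hence $\Div(\omega)=-\Delta_\lambda$. A wedge product of logarithmic differentials has at most a simple pole along any prime divisor $E$ over $M$. Therefore $A(\ord_E)-\ord_E(\Delta_\lambda)=1+\ord_E(\omega)\ge0$.

For $\lambda=1$, we have $\phi=-y_1z_1$, so that $\Sigma\le\Delta_1$.
\end{proof}

\subsection{Invariant valuations}

Fix a $G$-invariant valuation $v$ on $M$. Let
\[
P=\langle x_1z_1,\,x_2z_2,\,x_3z_3\rangle\subseteq R_2 .
\]
By \eqref{eq:plucker}, this space has dimension $2$, and any two of the three generators form a basis. Let $a\le b$ be the least and the greatest value of $v$ on $P\setminus\{0\}$. Then $v$ equals $a$ outside at most one line of $P$. Put
\[
\xi=v(x_1x_2x_3),\qquad \zeta=v(z_1z_2z_3).
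\]

\begin{lem}\label{lem:three}
The following inequalities hold:
\[
\text{\rm(1)}\ \ \xi+\zeta\le2a+b,\qquad
\text{\rm(2)}\ \ \xi-v(z_3)\le a,\qquad
\text{\rm(3)}\ \ a+b\le A(v).
\]
\end{lem}

\begin{proof}
At least two of the three numbers $v(x_iz_i)$ equal $a$, which gives (1).

Choose $i$ with $v(x_iz_i)=a$. By \eqref{eq:plucker}, we have $z_3\cdot x_iz_i=x_ix_jy_k-x_ix_ky_j$. Invariance under $\SL_2$ gives $v(y_l)=v(x_l)$ for all $l$, so both terms on the right have value $\xi$. This proves (2).

For (3), note that one of $x_1z_1$ and $x_2z_2$ has value $a$. The coordinate change $e_1\leftrightarrow e_2$, $e_5\mapsto-e_5$ of $\IC^5$ preserves $M$, normalizes $G$ and exchanges these two sections up to sign. So we may assume that $v(x_2z_2)=a$. Then $v(x_3z_3+\lambda x_2z_2)=b$ for some $\lambda\in\IC$, and $v(y_3z_3+\lambda y_2z_2)=b$ by invariance. Lemma~\ref{lem:lc} gives $A(v)\ge v(\Delta_\lambda)=a+b$.
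\end{proof}

\subsection{Bounding the $S$-invariant}

\begin{lem}\label{lem:S}
We have $S(v)\le\frac1{15}\xi+\frac15(a+b)$.
\end{lem}

\begin{proof}
\emph{Step} 1. We find the highest weight vectors of $\SL_2$. The functions $x_2,x_3,z_2,z_3$ are algebraically independent on the chart $z_1=1$. So the $x_i$ and $z_i$ generate the subring
\[
C=\IC[x_1,x_2,x_3,z_1,z_2,z_3]/(x_1z_1+x_2z_2+x_3z_3)
\]
of $\bigoplus_mR_m$. Its part $C_{d,e}$ of degree $d$ in $x$ and degree $e$ in $z$ has dimension $\frac12(d+1)(e+1)(d+e+2)$ and consists of highest weight vectors of weight $d$. Hence the spaces $C_{d,e}$ with $d+e=m$ generate an $\SL_2$-submodule of $R_m$ of dimension
\[
\frac{m+2}2\sum_{d+e=m}(d+1)^2(e+1)=\frac{(m+1)(m+2)^3(m+3)}{24}.
\]
This is the first difference of the Hilbert function $\frac1{144}(m+1)(m+2)^2(m+3)^2(m+4)$ of $\Gr(2,5)$, so it equals $N_m$. Thus $C$ contains all highest weight vectors. Since $\CF^j_vR_m$ is a $G$-submodule, we get
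\begin{equation}\label{eq:hw}
\dim\CF_v^jR_m=\sum_{d+e=m}(d+1)\dim\big(\CF_v^jR_m\cap C_{d,e}\big).
\end{equation}

\emph{Step} 2. We write down a compatible basis of $C$. Two monomials of the same bidegree have the same $T$-weight exactly when, for each $i$, the exponent of $x_i$ minus that of $z_i$ is the same in both. So the $T$-weight spaces of the $C_{d,e}$ are the spaces $\mu\cdot\Sym^kP$, where $\mu$ is a monomial divisible by none of the $x_iz_i$.

Choose a basis $f,g$ of $P$ with $v(f)=a$ and $v(g)=b$. The basis $\{f^ig^j\}_{i+j=k}$ of $\Sym^kP$ is compatible with $v$. Indeed, if $a<b$, its elements have distinct values. If $a=b$, then $v$ is constant on $\Sym^kP\setminus\{0\}$, because a binary form is a product of linear forms. As $\CF_v$ is $T$-invariant, the elements $\mu f^ig^j$ form a basis of $C$ compatible with $v$ in every bidegree. Now \eqref{eq:hw} gives
\[
mS_m(v)=\sum_{(\mu,i,j)}\frac{d+1}{N_m}\big(v(\mu)+ia+jb\big),
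\]
where $d=\deg_x\mu+i+j$ and $e=\deg_z\mu+i+j$, and the sum runs over the triples with $d+e=m$.

\emph{Step} 3. We take averages. The masses $(d+1)/N_m$ form a probability measure on the set of these triples. This measure does not depend on $v$. It is unchanged if we permute the indices $1,2,3$ in $\mu$ or exchange $i$ and $j$. Let $m\alpha$ and $m\alpha'$ be the mean exponents of $x_1$ and $z_1$ in $\mu$, and let $m\gamma$ be the mean of $i$. Then
\[
S_m(v)=\alpha\xi+\alpha'\zeta+\gamma(a+b)\le(\alpha-\alpha')\,\xi+\frac{3\alpha'+2\gamma}2\,(a+b),
\]
because $\xi+\zeta\le\frac32(a+b)$ by Lemma~\ref{lem:three}(1).

The numbers $3\alpha+2\gamma$ and $3\alpha'+2\gamma$ are the means of $d/m$ and $e/m$, and the mass of the bidegree $(d,e)$ is proportional to $(d+1)^2(e+1)$. As $m\to\infty$, we therefore have
\[
3\alpha+2\gamma\longrightarrow\frac{\int_0^1t^3(1-t)\,dt}{\int_0^1t^2(1-t)\,dt}=\frac35,\qquad
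3\alpha'+2\gamma\longrightarrow\frac25,\qquad
\alpha-\alpha'\longrightarrow\frac1{15}.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The pair $(M,\frac18\Sigma)$ is klt by Lemma~\ref{lem:lc}, and $-K_M-\frac18\Sigma\sim_\IQ\frac{15}4H$. By Theorem~\ref{thm:general}(2), it suffices to show that $30S(v)+v(\Sigma)\le8A(v)$ for every $G$-invariant $v$. We have $v(\Sigma)=\zeta-v(z_3)$, so Lemmas~\ref{lem:S} and~\ref{lem:three} give
\begin{align*}
30S(v)+v(\Sigma)&\le6(a+b)+(\xi+\zeta)+(\xi-v(z_3))\\
&\le6(a+b)+(2a+b)+a\ \le\ 8(a+b)\ \le\ 8A(v).\qedhere
\end{align*}
\end{proof}

\section{K-stability of the double covers}\label{sec:main}

We first prove the criterion and then run the induction.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $v$ be a valuation on $M_n$, and put $\tau=v(Q)-2S(v)$. The $\beta$-invariant of $v$ for the pair $(M_n,tQ)$ is
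\[
\beta_t=A(v)-t\,v(Q)-(n-1-2t)S(v)=A(v)-(n-1)S(v)-t\tau .
\]
We must show that $\beta_{1/2}>0$. If $\tau<0$, then $\beta_{1/2}>\beta_c\ge0$.

Suppose that $\tau\ge0$. Then $v(Q)>0$, so the center of $v$ lies in $Q$. Lemma~\ref{lem:adjunction} applies with $D=Q$ and $\sigma=S(v)-\frac\tau{2n}\ge0$. It yields $A(v)\ge2S(v)+\tau+\delta(Q;H)\sigma$, and hence
\[
\beta_{1/2}\ge\frac\tau2+\delta(Q;H)\,\sigma-(n-3)S(v)=\frac3{2n}\,\tau+\big(\delta(Q;H)-(n-3)\big)\sigma .
\]
We have $\delta(Q;H)>n-3$: for $n\ge4$ this is the K-stability of $Q$, and for $n=3$ it is the positivity of $\delta$. The nonnegative numbers $\tau$ and $\sigma$ are not both zero, since $\sigma+\frac\tau{2n}=S(v)>0$. So $\beta_{1/2}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Set $(c_3,c_4,c_5,c_6)=(0,\frac14,\frac18,0)$. For each $n$, there is some $Q\in|2H|$ such that $(M_n,c_nQ)$ is a K-semistable log Fano pair. For $n=3$, this was recalled in Section~\ref{sec:prelim}. For $n=4$, take $Q=2D$ in Proposition~\ref{prop:four}. For $n=5$, take $Q=\Sigma$ in Theorem~\ref{thm:five}. For $n=6$, apply Theorem~\ref{thm:general}(2) to the homogeneous space $\Gr(2,5)$, which has no invariant valuation. Since being klt is an open condition, Theorem~\ref{thm:open} shows that $(M_n,c_nQ)$ is K-semistable for general $Q$.

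Consider the following statements:
\begin{itemize}
\item[$(\mathrm S_n)$] a general special GM $n$-fold is K-stable;
\item[$(\mathrm O_n)$] a general quadric section of $M_{n+1}$ is K-stable.
\end{itemize}

Suppose that $n=3$, or that $4\le n\le6$ and $(\mathrm O_{n-1})$ holds. Then $(M_n,\frac12Q)$ is K-stable for general $Q$ by Theorem~\ref{thm:criterion}. The double cover $X$ branched along $Q$ is K-polystable by Theorem~\ref{thm:general}(3), and it is K-stable because $\Aut(X)$ is finite. So $(\mathrm S_n)$ holds.

Suppose next that $n\le5$ and $(\mathrm S_n)$ holds. Write $M_n=M_{n+1}\cap\{\ell=0\}$ for a linear form $\ell$, and choose a quadratic form $q$ such that the double cover $X=\{u^2=q\}$ of $M_n$ is smooth and K-stable. In the projective cone over $M_{n+1}$, with additional coordinate $u$, consider
\[
X_t=\{u^2=q,\ \ell=tu\},\qquad t\in\IA^1 .
\]
These varieties avoid the vertex, and $X_0=X$, so they form a smooth family of Fano manifolds near $t=0$. By Theorem~\ref{thm:open}, a general $X_t$ is K-stable. For $t\ne0$, eliminating $u$ identifies $X_t$ with the quadric section $\{\ell^2=t^2q\}$ of $M_{n+1}$. A second application of Theorem~\ref{thm:open} gives $(\mathrm O_n)$.

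We have proved $(\mathrm S_3)$ and the implications
\[
(\mathrm S_3)\Rightarrow(\mathrm O_3)\Rightarrow(\mathrm S_4)\Rightarrow(\mathrm O_4)\Rightarrow(\mathrm S_5)\Rightarrow(\mathrm O_5)\Rightarrow(\mathrm S_6).
\]
This proves the theorem. It also proves the corollary, because a general GM fourfold or fivefold is ordinary and every GM sixfold is special.
\end{proof}

\end{document}
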